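# Adaptive Langevin dynamics at arbitrary thermostat strength: the optimal relaxation rate and a uniform Eyring–Kramers law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider adaptive Langevin dynamics with temperature $h$, friction $\gamma$ and thermostat coupling $\nu$, and put $\kappa=\nu\sqrt h$. We prove the relaxation rate $\min(\gamma,\gamma^{-1},\kappa^2/\gamma)$, which improves the known bounds and is optimal. We then prove an Eyring–Kramers law, to all orders, for every confining Morse potential. It is uniform for $h^{1/9}\le\gamma\le e^{c/h}$ and $\nu\ge e^{-c/h}$, with no upper bound on $\nu$. Its prefactor contains a new coefficient $\mu(\gamma,\kappa)$. We show that Kramers' classical prefactor is recovered as $\kappa\to0$, but is incorrect in general when $\nu\asymp h^{-1/2}$.

## 1. Introduction

Let $V\in C^\infty(\mathbb R^d)$ be a Morse function that is bounded below, has bounded Hessian, and satisfies $|\nabla V|\ge c>0$ outside a compact set. These are the assumptions of [D1]. They imply that $V$ grows at least linearly. Let $\mathcal M$ be the set of local minima, $n_0=\#\mathcal M$, and $\mathcal S$ the set of critical points of index one.

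Adaptive Langevin dynamics is
$$dx=v\,dt,\qquad dv=-(\nabla V+\nu yv+\gamma v)\,dt+\sqrt{2\gamma h}\,dB,\qquad dy=\nu(|v|^2-dh)\,dt .$$
Put $(x,v,y)=\sqrt h\,(q,p,z)$, $U(q)=V(\sqrt h q)/h$ and $\kappa=\nu\sqrt h$. The generator becomes
$$L=L_U=A+\kappa Y+\gamma S,$$
$$A=p\cdot\nabla_q-\nabla U\cdot\nabla_p,\qquad Y=(|p|^2-d)\partial_z-z\,p\cdot\nabla_p,\qquad S=\Delta_p-p\cdot\nabla_p .$$
It acts on $\mathcal H_U=L^2(e^{-U}dq\otimes\varpi)$, where $\varpi$ is the standard Gaussian measure in $(p,z)$. The operator $P$ of [D1] is unitarily equivalent to $-hL$.

### 1.1 Previous results

Delande [D1, Theorem 1] showed that $-L$ has $n_0$ exponentially small eigenvalues, and that the rest of its spectrum has real part at least a constant times
$$G_{\rm old}=\min\big(\gamma\kappa^2,\ \gamma/\kappa^2,\ 1/\gamma,\ \kappa^2/\gamma\big),$$
provided $G_{\rm old}\ge e^{-c/h}$. At fixed temperature, the same rate appears in the corrected version of Leimkuhler–Sachs–Stoltz [LSS]. That paper also reports Galerkin computations suggesting that the term $\gamma/\kappa^2$ is sharp. Brigati–Lörler–Wang [BLW] obtained explicit constants and optimized the parameters, but their bound also degenerates as $\kappa\to\infty$.

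For a double well with one saddle $s$, a strictly higher minimum $m$, and **fixed** $\gamma,\nu$, [D1, Theorem 2] gives
$$\lambda_2=\frac{\mu^{\rm Kr}}{2\pi}\sqrt{\frac{\det\nabla^2V(m)}{|\det\nabla^2V(s)|}}\;e^{-(V(s)-V(m))/h}\big(1+O(\sqrt h)\big),\qquad \mu^{\rm Kr}=\frac{\sqrt{\gamma^2+4\eta}-\gamma}2, \tag{1}$$
where $-\eta$ is the negative eigenvalue of $\nabla^2V(s)$. It is remarked there, without proof, that more wells and higher orders can be treated.

The sequel [D2] proves multi-well formulas for a class of degenerate kinetic operators. It assumes a generic potential, a polynomial gap, and the solvability of a Gaussian WKB construction. For ordinary Langevin dynamics see [HHS, BLM], and [NSW] for large friction.

### 1.2 New results

Put
$$G=\min(\gamma,\ 1/\gamma,\ \kappa^2/\gamma),\qquad \rho=\min(\gamma,1/\gamma),\qquad \sigma=\min(1,\gamma).$$
Always $G\ge G_{\rm old}$, and the ratio is unbounded. Unless stated otherwise, all constants are independent of $h,\gamma,\nu$.

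**Theorem 1 (optimal rate).** There are $h_0,c_0,c_1,C>0$ such that (a) and (b) hold whenever $h\le h_0$ and $G\ge e^{-c_0/h}$.

(a) The spectrum of $-L$ in $\{\operatorname{Re}\lambda\le c_1G\}$ consists of $n_0$ eigenvalues, counted with multiplicity, in the disc $|\lambda|<e^{-2c_0/h}$. In that half-plane and outside that disc, $\|(L+\lambda)^{-1}\|\le C(|\lambda|^{-1}+G^{-1})$. The Riesz projection $\Pi$ of these eigenvalues satisfies
$$\|e^{tL}(1-\Pi)\|\le Ce^{-c_1Gt}.$$

(b) Let $t_*=\inf\{t:\|e^{tL}(1-\Pi)\|\le1/4\}$. Then $t_*\asymp1/G$ whenever $\gamma\ge\min(1,\kappa)$. For $V=|x|^2/2$ and $d\ge2$, this holds without the restriction on $\gamma$.

(c) Let $U$ be any fixed smooth potential that is bounded below and has bounded Hessian. Suppose $e^{-U}dq$ is finite and satisfies a Poincaré inequality. Then $\|e^{tL}u\|\le\sqrt3\,e^{-cGt}\|u\|$ for all $u$ of mean zero and all $\gamma,\kappa>0$, with $c=c(U)>0$.

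In particular, the term $\gamma/\kappa^2$ is not sharp: a strong thermostat does not slow down relaxation.

To define the prefactor, fix $s\in\mathcal S$. Choose orthonormal coordinates centred at $s$ that diagonalize $\nabla^2V(s)$, with first eigenvalue $-\eta$. Let $Q(q)=\frac12\nabla^2V(s)q\cdot q$. We show in Section 4 that there is a unique $u$ with
$$L_Qu=0,\qquad u-\mathbf 1_{\{q_1>0\}}\in\mathcal H_Q. \tag{2}$$
Define
$$\mu_s(\gamma,\kappa)=\frac{\gamma\|\nabla_pu\|_{\mathcal H_Q}^2}{\Gamma_s},\qquad \Gamma_s=\frac{(2\pi)^{d/2-1}}{|\det\nabla^2V(s)|^{1/2}}. \tag{3}$$
This number depends only on $\gamma$, $\kappa$ and $\nabla^2V(s)$.

Near $s$, the set $\{V<V(s)\}$ has two sides, $\pm x_1>0$. Choose any minimum $m_\pm(s)$ in the component of $\{V<V(s)\}$ containing the side $\pm$. This defines a graph with vertices $\mathcal M$ and edges $\mathcal S$. For $a\in\mathbb R^{\mathcal M}$, put $d_sa=a_{m_+(s)}-a_{m_-(s)}$. Let $\lambda_1^{\rm gr}\le\dots\le\lambda_{n_0}^{\rm gr}$ be the min–max values of
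$$\frac{\sum_{s}\Gamma_s\,\mu_s(\gamma,\kappa)\,e^{-V(s)/h}(d_sa)^2}{\sum_mW_ma_m^2},\qquad W_m=\frac{(2\pi)^{d/2}e^{-V(m)/h}}{(\det\nabla^2V(m))^{1/2}}. \tag{4}$$

**Theorem 2 (uniform Eyring–Kramers law).** Let $h\le h_0$, $G\ge e^{-c_0/h}$ and $\gamma\ge h^{1/9}$. The small eigenvalues of $-L$ are real and semisimple. Listed as $0=\lambda_1<\lambda_2\le\dots\le\lambda_{n_0}$, they satisfy
$$\lambda_j=\lambda_j^{\rm gr}\big(1+O(h\sigma^{-8})\big).$$
The relative error becomes $O(h^\infty)$ after two replacements in (4). Replace $W_m$ by $W_m^h=h^{-d/2}\int_{B(m,r)}e^{-V/h}dx$, with $r$ small and fixed. Replace $\mu_s$ by a number $\mu_s^h$ which satisfies, for every $n\ge1$,
$$\mu_s^h=\mu_s(\gamma,\kappa)\Big(1+\sum_{k=1}^{n-1}\beta_{s,k}(\gamma,\kappa)h^k+O\big((h\sigma^{-8})^n\big)\Big),\qquad\beta_{s,k}=O(\sigma^{-8k}). \tag{5}$$

No genericity is assumed. For two wells and one saddle, the spectral gap is therefore
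$$\lambda_2=\frac{\mu_s(\gamma,\nu\sqrt h)}{2\pi}\sum_{m\in\mathcal M}\sqrt{\frac{\det\nabla^2V(m)}{|\det\nabla^2V(s)|}}\;e^{-(V(s)-V(m))/h}\big(1+O(h\sigma^{-8})\big).$$

**Theorem 3 (the prefactor).** Let $\gamma>0$ and $\kappa\ge0$.

(a) $c\rho\le\mu_s\le\eta/\gamma$.

(b) $|\mu_s/\mu^{\rm Kr}-1|\le C\kappa^2/(\sigma\gamma^2)$.

(c) For fixed $\gamma$, as $\kappa\to0$,
$$\mu_s(\gamma,\kappa)=\mu^{\rm Kr}\Big(1-\frac{\gamma\,\kappa^2}{2(\gamma^2+4\eta)^{3/2}}+O_\gamma(\kappa^4)\Big).$$

(d) If $\min(\gamma,\kappa)\ge C$, then $1-\mu_s/\mu^{\rm Kr}\ge c\min(1,\kappa^2/\gamma^2)$.

Thus, in the range of Theorem 2 and for $\gamma$ bounded below, (1) holds with error $O(h+\nu^2h/\gamma^2)$. By (c), it is wrong by a constant factor when $\gamma$ is fixed and $\nu=\kappa h^{-1/2}$ with small fixed $\kappa>0$. By (d), for large friction it is wrong for all $\nu\ge\gamma h^{-1/2}$.

I do not claim that the exponent $1/9$ is optimal, and I do not obtain a closed form for $\mu_s$ when $\kappa>0$.

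**Method.** We use a modified norm, following Dolbeault–Mouhot–Schmeiser [DMS], with two additional multipliers built from first integrals of $Y$ and of $A$. A scalar first integral of $Y$ is noted in [LSS, Remark 3.2]; we use a smooth vector-valued one. Gaussian quasimodes are replaced by a flux-correlation identity, in the spirit of reaction-rate theory [Ch]. The use of time reversal to make the small eigenvalues real is due to [HHS].

## 2. Hypocoercivity uniformly in $\kappa$

In this section $\kappa\ge0$, and $U$ is any smooth function with $|\nabla^2U|\le M$. The measure $e^{-U}dq$ may be infinite. All operators are real, so we prove inequalities for real functions.

Put $Z=A+\kappa Y$. The operators $A$ and $Y$ are antisymmetric, and $S=-\nabla_p^*\nabla_p$. Define
$$Ru(q,p,z)=u(q,-p,-z),\qquad[u,w]=\langle u,Rw\rangle .$$

**Lemma 4.** The closure of $L|_{C_c^\infty}$ generates a contraction semigroup and has domain $\{u\in\mathcal H_U:Lu\in\mathcal H_U\}$. On this domain $\langle-Lu,u\rangle=\gamma\|\nabla_pu\|^2$. Moreover $L^*=RLR$, so $L$ is symmetric for $[\cdot,\cdot]$.

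*Proof.* The operator is dissipative on $C_c^\infty$. Suppose $f\perp(1-L)C_c^\infty$, so that $(1+Z-\gamma S)f=0$.

If $\kappa>0$, the fields $\partial_{p_j}$, $[\partial_{p_j},Z]$ and $[\partial_{p_j},[\partial_{p_j},Z]]=2\kappa\partial_z$ span the tangent space. Hence $f$ is smooth by Hörmander's theorem. If $\kappa=0$, we argue separately for each Hermite component in $z$, which is smooth for the same reason.

Let $\chi_n=\chi((|q|^2+|p|^2+z^2)/n)$, where $\chi$ is a cutoff equal to $1$ near $0$. We have
$$Z(|q|^2+|p|^2+z^2)=2p\cdot(q-\nabla U)-2\kappa dz .$$
So $Z\chi_n$ and $\nabla_p\chi_n$ are bounded uniformly in $n$ and tend to $0$ pointwise. Testing the equation against $\chi_n^2f$ gives
$$\|\chi_nf\|^2\le\big\langle(\chi_nZ\chi_n+\gamma|\nabla_p\chi_n|^2)f,f\big\rangle\to0 .$$
Hence the closure is maximal dissipative. So is the closure of the formal adjoint $RLR$. The adjoint of the latter is the maximal realization of $L$. It is dissipative and extends the closure of $L$, so the two coincide. ∎

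Let $\mathsf P$ denote averaging over $p$, and put $u^\perp=u-\mathsf Pu$. The Gaussian Poincaré inequality gives $\|u^\perp\|\le\|\nabla_pu\|$. Define
$$\|u\|_+^2=\gamma\|\nabla_pu\|^2+\rho\|u\|^2,\qquad\|f\|_-=\sup_{\|w\|_+\le1}\langle f,w\rangle .$$
We have $p=\nabla_p+\nabla_p^*$ and $\sqrt{\gamma\rho}=\sigma$. Hence $\|pu\|\le C(\|u\|+\|\nabla_pu\|)$ and, for any vector field $F(q)$,
$$\|p\cdot F\|_-\le\gamma^{-1/2}\|F\|,\qquad\|F\cdot\nabla_pu\|_-+\|(F\cdot p)u\|_-\le C\sigma^{-1}\big\||F|u\big\|_+ . \tag{6}$$

On functions of $(q,z)$, consider the commuting self-adjoint operators
$$T=\nabla_q^*\nabla_q,\qquad N=\partial_z^*\partial_z,\qquad\Lambda=T+2d\kappa^2N .$$
They have $C_c^\infty$ as a core. For $\psi=\psi(q,z)$,
$$Z\psi=p\cdot\nabla_q\psi+\kappa(|p|^2-d)\partial_z\psi,\qquad \mathsf PZ\psi=0,\qquad-\mathsf PZ^2\psi=\Lambda\psi. \tag{7}$$

We shall need the estimate
$$\|Z\psi\|+\|\nabla_pZ\psi\|+\|Z^2\psi\|\le C\big\|(1+T+\kappa^2(1+N))\psi\big\|. \tag{8}$$
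To prove it, start from Bochner's identity, which gives $\|\nabla_q^2\psi\|^2\le\|T\psi\|^2+M\|\nabla_q\psi\|^2$. Next, $\partial_jU=\partial_{q_j}+\partial_{q_j}^*$ and
$$\|\partial_{q_j}^*\psi\|^2=\|\partial_{q_j}\psi\|^2+\langle(\partial_j^2U)\psi,\psi\rangle. \tag{9}$$
Thus $\||\nabla U|\psi\|\le C\|(1+T)^{1/2}\psi\|$. The same bounds hold in the variable $z$, with $N$ in place of $T$. Finally, $Z^2\psi$ is a sum of fixed polynomials in $p$ times components of
$$\nabla_q^2\psi,\quad\nabla U\cdot\nabla_q\psi,\quad\kappa\nabla_q\partial_z\psi,\quad\kappa z\nabla_q\psi,\quad\kappa\nabla U\,\partial_z\psi,\quad\kappa^2\partial_z^2\psi,\quad\kappa^2z\partial_z\psi .$$
The joint spectral calculus of $T$ and $N$ now gives (8).

Fix $\tau>0$ and let $\Theta=\mathbf 1_{[0,\tau)}(T)\,\mathsf P$.

**Lemma 5.** There is a self-adjoint $K_1$ with $\|K_1-1\|\le1/4$ such that, for $u\in D(L)$,
$$\langle-Lu,K_1u\rangle\ge c\|(1-\Theta)u\|_+^2 . \tag{10}$$
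Moreover,
$$\|(1-\Theta)u\|_+^2\le C\big(\|Lu\|_-^2+\|\Theta Lu\|\,\|u\|\big). \tag{11}$$
The constants depend only on $d,M,\tau$.

*Proof.* Write $\mathsf P-\Theta=P_0+P_1$, where $P_0$ corresponds to $N=0$ and $P_1$ to $N\ge1$. Introduce
$$g(p,z)=c_d\,p\,e^{-(|p|^2+z^2)/(2d)} .$$
Since $Yp=-zp$ and $Y(|p|^2+z^2)=-2dz$, we have the key identity
$$Yg=0 .$$
Also $\mathsf P(p_ig_j)=\mathsf P(\partial_{p_i}g_j)=\delta_{ij}\bar g(z)$ for a bounded function $\bar g$. Choose $c_d$ so that $\bar g$ has mean $1$. Set
$$B_0=g\cdot\nabla_qT^{-1}P_0,\qquad B_1=Z\Lambda^{-1}P_1 .$$
We claim that
$$\|B_iu\|+\|\nabla_pB_iu\|+\|ZB_iu\|\le C\|P_iu\|\qquad(i=0,1). \tag{12}$$
For $i=1$ this follows from (8), because $T\ge\tau$ and $N\ge1$ on $\operatorname{Ran}P_1$. For $i=0$ we have $ZB_0=AB_0$, so $\kappa$ does not appear and the same elliptic bounds apply.

By (7) and a direct computation,
$$-\mathsf PZB_1u=P_1u,\qquad-\mathsf PZB_0u=\bar g\,P_0u,\qquad(\bar g-1)P_0u\in\operatorname{Ran}P_1. \tag{13}$$

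The operators $J=Z\Lambda^{-1/2}(P_0+P_1)$, $J_1=JP_1$ and $J_0=g\cdot\nabla_qT^{-1/2}P_0$ are uniformly bounded, with ranges in $\ker\mathsf P$. Also $B_i=J_i\Lambda^{-1/2}P_i$ and $B_iS=0$. So for $u\in C_c^\infty$,
$$|\langle Lu,B_i^*u\rangle|=|\langle J^*u,J_i^*u\rangle|\le C\|u^\perp\|^2 .$$
On the other hand,
$$\langle Lu,B_iu\rangle=-\langle\mathsf Pu,ZB_iu\rangle-\langle u^\perp,ZB_iu\rangle-\gamma\langle\nabla_pu,\nabla_pB_iu\rangle .$$
Using (12), (13) and Young's inequality, we get
$$\langle Lu,(B_1+B_1^*)u\rangle\ge\tfrac12\|P_1u\|^2-C(1+\gamma^2)\|\nabla_pu\|^2,$$
$$\langle Lu,(B_0+B_0^*)u\rangle\ge\tfrac12\|P_0u\|^2-C\|P_1u\|^2-C(1+\gamma^2)\|\nabla_pu\|^2 .$$

Take $B=B_1+B_1^*+c'(B_0+B_0^*)$ with $c'$ small, and then $K_1=1-\delta\rho B$ with $\delta$ small. Since $\rho(1+\gamma^2)\le2\gamma$, we obtain (10) on $C_c^\infty$, and hence on $D(L)$.

Finally, $K_1\Theta=\Theta$. Also $\|K_1w\|_+\le C\|w\|_+$, by (12), $\nabla_pB_i^*=0$ and $\gamma\rho\le1$. Inserting $K_1u=K_1(1-\Theta)u+\Theta u$ in (10) gives (11). ∎

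Now suppose that $E=\operatorname{Ran}\mathbf 1_{[0,\tau)}(T)\subset L^2(e^{-U}dq)$ has a finite orthonormal basis $(e_i)$, and that $\|\nabla_qe\|\le\delta_E\|e\|$ on $E$. View $E$ as a subspace of $\mathcal H_U$, with orthogonal projection $\Pi_E$.

**Lemma 6.** Let $\kappa>0$ and $\delta_E\le\kappa$. Suppose there are smooth functions $k_i(q,p)$ with
$$Ak_i=0,\qquad\langle k_i,(|p|^2-d)e_j\rangle=\delta_{ij},\qquad\|(1+|p|^2)k_i\|+\|(1+|p|)\nabla_pk_i\|\le M' .$$
Then there is a self-adjoint $K$ with $\|K-1\|\le1/2$ such that
$$\langle-Lu,Ku\rangle\ge cG\|u\|^2\qquad\text{for all }u\in D(L)\text{ with }\|\Pi_Eu\|\le\tfrac12\|u\|. \tag{14}$$
Here $c$ depends only on $d,M,\tau,M'$ and $\dim E$.

*Proof.* Put $P_2=\Theta-\Pi_E$. Then $P_2u=\sum e_i(q)a_i(z)$, where each $a_i$ has mean zero. Define
$$B_2u=\sum_ik_i\,\partial_zN^{-1}a_i .$$
We have $AB_2=0$ and $\|B_2u\|+\|\nabla_pB_2u\|+\|YB_2u\|\le C\|P_2u\|$. Integration by parts gives $\langle\Pi_Eu,YB_2u\rangle=0$ and
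$$-\langle P_2u,YB_2u\rangle=\sum_i\langle\partial_za_i,\partial_zN^{-1}a_i\rangle=\|P_2u\|^2 .$$
The adjoint is $B_2^*u=\sum e_i\,N^{-1}\partial_z^*\langle u,k_i\rangle_{q,p}$. By (7), $ZB_2^*u$ lies in $\ker\mathsf P$ and has norm at most $C(\delta_E+\kappa)\|u\|$. Therefore, on $C_c^\infty$ and then on $D(L)$,
$$\langle Lu,(B_2+B_2^*)u\rangle\ge\kappa\|P_2u\|^2-C\big(\kappa\|(1-\Theta)u\|+\gamma\|\nabla_pu\|\big)\|u\| .$$

If $\|\Pi_Eu\|\le\frac12\|u\|$, then $\|P_2u\|^2\ge\frac34\|u\|^2-\|(1-\Theta)u\|^2$. Since $G\le\rho$ and $G\gamma^2/\kappa^2\le\gamma$, Young's inequality yields
$$\frac G\kappa\langle Lu,(B_2+B_2^*)u\rangle\ge\frac G2\|u\|^2-C\|(1-\Theta)u\|_+^2 .$$
Note that $G\le(\gamma\cdot\kappa^2/\gamma)^{1/2}=\kappa$. Take $K=K_1-\delta'(G/\kappa)(B_2+B_2^*)$ with $\delta'$ small, and use (10). ∎

## 3. Proof of Theorem 1

**Part (c).** Take $\tau$ below the Poincaré constant. Then $E$ consists of the constants and $\delta_E=0$. A multiple of $e^{-U-|p|^2/2}$ serves as $k_1$. Apply (14) and Grönwall's lemma to $\langle Ke^{tL}u,e^{tL}u\rangle$.

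**Part (a).** The operator $hT$ is unitarily equivalent to the Witten Laplacian $-h^2\Delta+\frac14|\nabla V|^2-\frac h2\Delta V$. We use the following classical fact ([HS]; [CFKS, Theorem 11.1]; see also [D1, §2.1]).

> There is $\tau>0$ such that, for small $h$, the spectrum of $T$ in $[0,\tau)$ consists of exactly $n_0$ eigenvalues, all of size $O(e^{-c/h})$.

So we may take $\delta_E=e^{-c/h}$. Below, exponentially small quantities determined by $V$ are multiplied by a bounded number of factors $\gamma^{\pm1},\rho^{-1},\kappa^{-1},G^{-1}$. Each factor is at most $e^{c_0/h}$. We fix $c_0$ so small that all these products remain exponentially small.

Let $\tilde e_m$ be the normalization of a fixed cutoff in $x$ that is supported near $m$ and equals $1$ near $m$. Then $\|\nabla_q\tilde e_m\|=O(e^{-c/h})$. Hence $E$ has an orthonormal basis $e_m=\tilde e_m+O(e^{-c/h})$. In particular, if $\Omega$ is the complement of a fixed neighbourhood of $\mathcal M$ in the variable $x$, then
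$$\|\Theta\mathbf 1_\Omega\|=O(e^{-c/h}). \tag{15}$$

Choose a smooth nonincreasing $F$ with $F(0)=1$ and $F=0$ on $[1,\infty)$. Put
$$\tilde k_m=e^{V(m)/2h}\,\mathbf 1_{B(m,r)}(x)\,F\big(U-V(m)/h+|p|^2/2\big).$$
For small $h$, this function is supported in $\{|q-m/\sqrt h|+|p|\le C\}$. It is therefore smooth, is annihilated by $A$, and satisfies the bounds in Lemma 6. The matrix
$$\langle\tilde k_m,(|p|^2-d)e_{m'}\rangle=\langle p\cdot\nabla_p\tilde k_m,e_{m'}\rangle$$
converges as $h\to0$ to a diagonal matrix with negative diagonal entries. Bounded linear combinations of the $\tilde k_m$ thus give the $k_i$, and (14) holds.

We have $\|L\Pi_E\|,\|L^*\Pi_E\|\le\delta_E$ and $\Pi_EL\Pi_E=0$. Hence $L'=(1-\Pi_E)L(1-\Pi_E)$ satisfies $\|L-L'\|\le2\delta_E$. Its semigroup is the identity on $E$ and preserves $E^\perp$. By (14), its norm on $E^\perp$ is at most $\sqrt3e^{-2c_1Gt}$ for some $c_1>0$. Consequently
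$$\|(L'+\lambda)^{-1}\|\le|\lambda|^{-1}+C/G\qquad(\operatorname{Re}\lambda\le c_1G,\ \lambda\ne0).$$
A Neumann series gives twice this bound for $L$ when also $|\lambda|\ge8\delta_E$. Integrating the resolvent identity over $|\lambda|=c_1G$ gives
$$\|\Pi-\Pi_E\|\le C\delta_E/G=O(e^{-c/h}). \tag{16}$$
So $\Pi$ has rank $n_0$. By (16), estimate (14) applies on the invariant subspace $\ker\Pi$, which gives the semigroup bound.

**Part (b).** Part (a) gives $t_*\le C/G$. For the converse, let $\phi(q,z)\in D(L)$ be a unit vector orthogonal to $E$, and put $u_t=e^{tL}\phi$. Then
$$\frac d{dt}\langle u_t,\phi\rangle=-\langle u_t^\perp,Z\phi\rangle,\qquad2\gamma\int_0^\infty\|\nabla_pu_t\|^2dt\le1 .$$
Thus $\langle u_t,\phi\rangle\ge1-\|Z\phi\|\sqrt{t/(2\gamma)}$. Since $\|\Pi\phi\|\le1/4$ by (16), we get $t_*\ge\gamma/(2\|Z\phi\|^2)$.

Taking $\phi$ proportional to $z$ gives $\|Z\phi\|^2=2d\kappa^2$. Next, translate a fixed $(n_0+1)$-dimensional space of test functions of $q$ to the point $m/\sqrt h$. It contains a unit vector $\phi\perp E$, and $\|Z\phi\|\le C$. Hence $t_*\ge c\gamma/\min(1,\kappa^2)$. This equals $c/G$ when $\gamma\ge\min(1,\kappa)$.

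For $V=|x|^2/2$ and $d\ge2$, the function
$$\phi=(q_1p_2-q_2p_1)e^{-(|q|^2+|p|^2+z^2)/(2d)}$$
has mean zero and satisfies $A\phi=Y\phi=0$. Thus $\|e^{tL}\phi-\phi\|\le\gamma t\|S\phi\|$, which gives the remaining bound $t_*\ge c/\gamma$. ∎

## 4. The problem at a saddle

### 4.1 Solvability and expansion

Fix $s\in\mathcal S$ and use the coordinates of (2). Let
$$V^s=Q+\chi(x/r)\,(V-V(s)-Q),$$
where $\chi$ is a cutoff equal to $1$ near $0$. For $0<|\varepsilon|\le1$, put $U_\varepsilon(q)=\varepsilon^{-2}V^s(\varepsilon q)$, and put $U_0=Q$. For small fixed $r$, the Hessian of $U_\varepsilon$ is uniformly close to that of $Q$. Therefore
$$\partial_1^2U_\varepsilon\le-\eta/2\ \text{ everywhere},\qquad U_\varepsilon\ge c|q|^2-C\ \text{ on }\{|q_1|\le1\}. \tag{17}$$

Write $L_\varepsilon=L_{U_\varepsilon}$. By (9) and (17), $T\ge\eta/2$. So Lemma 5 applies with $\Theta=0$. The semigroup decays exponentially, $L_\varepsilon$ is invertible, and $\|w\|_+\le C\|L_\varepsilon w\|_-$.

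This estimate has a weighted version. Write $\langle q\rangle=(1+|q|^2)^{1/2}$. There is $\alpha_0>0$ such that
$$\|e^{\alpha\sigma\langle q\rangle}w\|_+\le C\|e^{\alpha\sigma\langle q\rangle}L_\varepsilon w\|_-\qquad(0\le\alpha\le\alpha_0), \tag{18}$$
whenever $w\in D(L_\varepsilon)$ and $e^{\alpha\sigma\langle q\rangle}L_\varepsilon w\in\mathcal H_{U_\varepsilon}$. Indeed, for the bounded weight $\omega=\alpha\sigma\langle q\rangle/(1+\langle q\rangle/n)$,
$$L_\varepsilon(e^\omega w)=e^\omega L_\varepsilon w+(p\cdot\nabla\omega)e^\omega w .$$
By (6), the last term has $\|\cdot\|_-$ norm at most $C\alpha\|e^\omega w\|_+$. Absorb it and let $n\to\infty$.

Fix a smooth nondecreasing $\theta$ with $\theta=0$ on $(-\infty,-1]$, $\theta=1$ on $[1,\infty)$, and $\theta'$ even. Define
$$f=p_1\theta'(q_1),\qquad w_\varepsilon=(-L_\varepsilon)^{-1}f,\qquad\mathcal C_s(\varepsilon)=\langle f,w_\varepsilon\rangle=\gamma\|\nabla_pw_\varepsilon\|^2,$$
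with norms and products in $\mathcal H_{U_\varepsilon}$. By (6), (17) and (18),
$$\|e^{\alpha_0\sigma\langle q\rangle}w_\varepsilon\|_+\le C\gamma^{-1/2}. \tag{19}$$
The function $u=\theta(q_1)+w_0$ solves (2). It is the only solution, because $L_Q$ is injective on its maximal domain. Thus $\mathcal C_s(0)=\Gamma_s\mu_s$.

**Lemma 7.** We have $\mu_s\ge c\rho$, and $\mu_s^h:=\mathcal C_s(\sqrt h)/\Gamma_s$ satisfies (5).

*Proof.* For the lower bound, work in $\mathcal H_Q$ and put $\zeta=g_1(p,z)e^{-\eta q_1^2/2}$. Then $Y\zeta=0$. Also $\mathsf PA\zeta=0$, because $\partial_{q_1}^*e^{-\eta q_1^2/2}=0$. Hence
$$\int_{\mathbb R^{d-1}} e^{-Q(0,q')}dq'=\langle f,\zeta\rangle=\langle w_0^\perp,A\zeta\rangle+\gamma\langle\nabla_pw_0,\nabla_p\zeta\rangle\le C(1+\gamma)\|\nabla_pw_0\| .$$
This gives $\mathcal C_s(0)\ge c\gamma/(1+\gamma)^2\ge c'\rho$.

For the expansion, conjugate by $e^{-U_\varepsilon/2}$ to the fixed space $L^2(dq\otimes\varpi)$. The operator and the source become
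$$\hat L_\varepsilon=p\cdot\nabla_q+\nabla U_\varepsilon\cdot(p/2-\nabla_p)+\kappa Y+\gamma S,\qquad\hat f_\varepsilon=p_1\theta'(q_1)e^{-U_\varepsilon/2}.$$
Taylor's formula gives $|\partial_\varepsilon^jU_\varepsilon|\le C_j|q|^{j+2}$ and $|\partial_\varepsilon^j\nabla U_\varepsilon|\le C_j|q|^{j+1}$. Let $D_j$ and $f_j$ be the Taylor coefficients of $\hat L_\varepsilon$ and $\hat f_\varepsilon$ at $\varepsilon=0$. By (6) and (17), for $0\le\alpha<\alpha'\le\alpha_0$,
$$\|e^{\alpha_0\sigma\langle q\rangle}f_j\|_-\le C\gamma^{-1/2},\qquad\|e^{\alpha\sigma\langle q\rangle}D_jw\|_-\le C\sigma^{-j-2}\|e^{\alpha'\sigma\langle q\rangle}w\|_+\quad(j\ge1).$$
The Taylor remainders of order $j$, divided by $\varepsilon^j$, obey the same bounds.

Solve recursively
$$-\hat L_0w^{(j)}=f_j+\sum_{i=1}^jD_iw^{(j-i)} .$$
Since $i+2\le3i$, induction and (18) give $\|e^{\alpha\sigma\langle q\rangle}w^{(j)}\|_+\le C\gamma^{-1/2}\sigma^{-3j}$ for each $\alpha<\alpha_0$. It follows that
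$$\Big\|\hat L_\varepsilon\sum_{j<n}\varepsilon^jw^{(j)}+\hat f_\varepsilon\Big\|_-\le C|\varepsilon|^n\gamma^{-1/2}\sigma^{-3n}.$$
Apply (18) with $\alpha=0$ and pair with $\hat f_\varepsilon$. This yields
$$\mathcal C_s(\varepsilon)=\sum_{j<n}\mathcal C_{s,j}\varepsilon^j+O(|\varepsilon|^n\sigma^{-3n}/\gamma),\qquad\mathcal C_{s,j}=O(\sigma^{-3j}/\gamma).$$

The reflection $(q,p)\mapsto(-q,-p)$ intertwines $L_\varepsilon$ with $L_{-\varepsilon}$ and sends $f$ to $-f$. So $\mathcal C_s$ is even, and the odd coefficients vanish. Divide by $\mathcal C_s(0)\ge c\rho=c\sigma^2/\gamma$ and use $6k+2\le8k$ for $k\ge1$. This gives (5). ∎

### 4.2 Proof of Theorem 3

We work in $\mathcal H_Q$. Write $\mathcal L_\kappa$ for $L_Q$, and $u_\kappa$ for the solution of (2).

**Part (b).** Put $\mu_0=\mu^{\rm Kr}$, so that $\mu_0(\mu_0+\gamma)=\eta$. Let $\Phi$ be the standard normal distribution function, and set
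$$D=\sqrt{\gamma^2+4\eta},\qquad b=\sqrt{\mu_0/\gamma},\qquad\ell=b\big((\gamma+\mu_0)q_1+p_1\big).$$
Then $\mathcal L_0\ell=\mu_0\ell$, and so $\mathcal L_0\Phi(\ell)=0$.

The quadratic form $\ell^2+(p_1^2-\eta q_1^2)/2$ has Hessian
$$\frac1\gamma\begin{pmatrix}\eta D&2\eta\\2\eta&D\end{pmatrix},$$
which is positive definite with determinant $\eta$. Where $\ell q_1<0$, we have $|p_1|>(\gamma+\mu_0)|q_1|$, and $(\gamma+\mu_0)^2>\eta$. These two facts show that $\Phi(\ell)-\mathbf 1_{\{q_1>0\}}\in\mathcal H_Q$. Hence $u_0=\Phi(\ell)$.

Gaussian integration gives
$$\|\Phi'(\ell)\|^2=\|\Phi''(\ell)\|^2=\Gamma_s,\qquad\langle p_1^2\Phi'(\ell),\Phi'(R\ell)\rangle=\Gamma_s\gamma^2/D^2. \tag{20}$$
In particular, $\mu_s(\gamma,0)=\gamma b^2=\mu_0$.

Let $F=bp_1\Phi'(\ell)$, so that $Yu_0=-zF$. Then
$$u_\kappa=u_0+\kappa v_\kappa,\qquad v_\kappa=\mathcal L_\kappa^{-1}(zF).$$
We have $Rf=-f=\mathcal L_\kappa(u_\kappa-\theta)$, and $u_0-\theta$ does not depend on $z$. The symmetry in Lemma 4 therefore gives
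$$\Gamma_s(\mu_s-\mu_0)=\kappa\langle f,v_\kappa\rangle=\kappa[u_\kappa-\theta,zF]=\kappa^2[v_\kappa,zF]. \tag{21}$$
Since $F=\partial_{p_1}^*(b\Phi'(\ell))+b^2\Phi''(\ell)$, (18) and (20) give
$$|[v_\kappa,zF]|\le C\|zF\|_-^2\le C\Big(\frac{b^2}\gamma+\frac{b^4}\rho\Big)\le\frac{C\mu_0}{\sigma\gamma^2}.$$
The last step uses $\mu_0\le C\min(1,1/\gamma)=C\rho/\sigma$. This proves (b).

**Part (c).** Using $\mathcal L_0\Phi'(\ell)=-\mu_0\Phi'(\ell)$ and the product rule, one finds
$$\mathcal L_0\big((R\ell)\Phi'(\ell)\big)=2DF .$$
Thus $v_0=z(R\ell)\Phi'(\ell)/(2D)$. By (20),
$$[v_0,zF]=-\frac{b^2}{2D}\langle p_1^2\Phi'(\ell),\Phi'(R\ell)\rangle=-\Gamma_s\frac{\mu_0\gamma}{2D^3}.$$
Next, $\mathcal L_\kappa(v_\kappa-v_0)=-\kappa Yv_0$, so $\|v_\kappa-v_0\|=O_\gamma(\kappa)$. Since $Yv_0$ is even in $z$ and $v_0$ is odd,
$$[v_\kappa-v_0,zF]=-\kappa[Yv_0,v_\kappa]=-\kappa[Yv_0,v_\kappa-v_0]=O_\gamma(\kappa^2).$$
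Substituting in (21) proves (c).

**Parts (a) and (d).** The lower bound in (a) is in Lemma 7. Put
$$\theta_*=\Phi(\sqrt\eta\,q_1),\qquad f_*=p_1\theta_*',\qquad w_*=u_\kappa-\theta_* .$$
Then $w_*\in\mathcal H_Q$, $-\mathcal L_\kappa w_*=f_*$ and $\|f_*\|^2=\eta\Gamma_s$. Also $\langle f_*,w_*\rangle=\gamma\|\nabla_pw_*\|^2=\Gamma_s\mu_s$. For $e_*=\gamma w_*^\perp-f_*$, expanding the square gives
$$\|e_*\|^2\le\|\nabla_pe_*\|^2=\Gamma_s(\eta-\gamma\mu_s).$$
This proves the upper bound in (a).

Now test the equation for $w_*$ against $\zeta=zf_*$. We have $\langle f_*,\zeta\rangle=0$, $S\zeta=-\zeta$ and $\mathsf P\zeta=\mathsf PZ\zeta=0$. Hence
$$0=\langle f_*+e_*,Z\zeta+\gamma\zeta\rangle=\kappa\|f_*\|^2+\langle e_*,Z\zeta+\gamma\zeta\rangle .$$
It follows that $\kappa\le C(1+\kappa+\gamma)\|e_*\|$, and so
$$\eta-\gamma\mu_s\ge c\,\kappa^2/(1+\kappa+\gamma)^2 .$$
On the other hand, $\eta-\gamma\mu_0=\mu_0^2\le\eta^2/\gamma^2$. Subtracting proves (d) when $\min(\gamma,\kappa)$ is large. ∎

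## 5. Proof of Theorem 2

For $a\in\mathbb R^{\mathcal M}$, put
$$|a|^2=\sum_mW_m^ha_m^2,\qquad I(a)^2=\sum_se^{-V(s)/h}(d_sa)^2,\qquad\mathcal Q(a)=\sum_s\mathcal C_s(\sqrt h)e^{-V(s)/h}(d_sa)^2 .$$
We have $V(s)>V(m_\pm(s))$ and $h\sigma^{-8}\le h^{1/9}$. Together with Lemma 7, this gives
$$I(a)\le Ce^{-c/h}|a|,\qquad\mathcal Q(a)\ge c\sigma^2\gamma^{-1}I(a)^2. \tag{22}$$

### 5.1 Trial functions

Near each saddle we use its coordinates from Section 4, with $q=x/\sqrt h$.

**Lemma 8.** There are fixed cutoffs $\chi_s(x)$, equal to $1$ near $s$ and with small disjoint supports, and a linear map $a\mapsto\phi_a(q)$ with the following properties. Each $\phi_a$ is smooth and constant outside a compact set, and
$$\nabla_q\phi_a=\sum_s(d_sa)\chi_s\nabla_q\theta(q_1)+\xi_a,\qquad\|\xi_a\|\le Ce^{-c/h}I(a),\qquad\|\phi_a\|=|a|\big(1+O(e^{-c/h})\big).$$
Moreover, $\xi_a$ vanishes in a fixed neighbourhood of $\mathcal M$.

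*Proof.* A point $x\notin\mathcal M\cup\mathcal S$ lies in the closure of exactly one component of $\{V<V(x)\}$. Let $\mathcal A(x)$ be the nonempty set of minima in that component. Put $\mathcal A(m)=\{m\}$ for $m\in\mathcal M$. We use three facts from elementary Morse theory.

1. If $m\in\mathcal A(x)$, then $m\in\mathcal A(x')$ for all $x'$ near $x$. For large $|x|$, $\mathcal A(x)=\mathcal M$.
2. For $x\ne s$ near $s$, we have $m_\pm(s)\in\mathcal A(x)$ if $\pm x_1>0$ or $V(x)>V(s)$.
3. Any two minima in $\mathcal A(x)$ are joined in the graph by edges $s$ with $V(s)<V(x)$.

Facts 1 and 2 are read off in a flow box or a Morse chart. There the nearby sublevel sets are connected, except for the two sides at an index-one saddle. The given minimum is reached from the chart along a fixed path that stays strictly below the level in question. Fact 3 follows by induction over the critical values, because components of sublevel sets are born at minima and merge only at index-one saddles. For the same reason, sublevel sets above all critical values are connected. In particular, the graph is connected.

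By fact 1, there is a finite smooth partition of unity $(\chi_i)$, independent of $h$, with these properties:

- For each point of $\mathcal M\cup\mathcal S$, one member is supported in a small ball about that point and equals $1$ near it.
- All members but one have compact support.
- For each index $i\notin\mathcal S$, some minimum $m_i$ belongs to $\mathcal A(x)$ for all $x\in\operatorname{supp}\chi_i$.

Put $\varphi_i=a_{m_i}$ for $i\notin\mathcal S$, and $\varphi_s=a_{m_-(s)}+(d_sa)\theta(q_1)$. Define $\phi_a=\sum\chi_i\varphi_i$, so that $\xi_a=\sum\varphi_i\nabla_q\chi_i$. This field is supported in the compact set $\Sigma=\bigcup\operatorname{supp}\nabla\chi_i$, which avoids $\mathcal M\cup\mathcal S$.

For $i\notin\mathcal S$, give the compact set $\Sigma\cap\operatorname{supp}\chi_i$ the label $m_i$. Give $\Sigma\cap\operatorname{supp}\chi_s\cap\{\pm x_1\ge-r'\}$ the label $m_\pm(s)$. Near $s$, we have $V>V(s)$ on $\{x_1=0\}\setminus\{s\}$. So for small fixed $r'$, fact 2 shows that each label belongs to $\mathcal A(x)$ throughout its set.

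On the intersection of two such sets, with labels $m$ and $m'$, fact 3 and compactness give
$$|a_m-a_{m'}|^2e^{-V(x)/h}\le Ce^{-c/h}I(a)^2 .$$
If $\sqrt h<r'$ and $x\in\Sigma\cap\operatorname{supp}\chi_i$, then $\varphi_i(x)$ is a convex combination of the values of $a$ at labels of sets containing $x$. Since $\sum\nabla\chi_i=0$, the bound on $\xi_a$ follows.

Finally, $\psi=\phi_a-\sum_ma_m\chi_m$ vanishes near $\mathcal M$, and $\|\nabla_q\psi\|\le Ce^{-c/h}|a|$ by (22). We have $\|\psi\|\le\|\Theta\psi\|+\tau^{-1/2}\|\nabla_q\psi\|$. By (15), this implies $\|\psi\|\le Ce^{-c/h}|a|$. Since $\|\sum a_m\chi_m\|=|a|(1+O(e^{-c/h}))$, the last assertion follows. ∎

### 5.2 A flux identity

Set
$$f_a=L\phi_a=p\cdot\nabla_q\phi_a,\qquad\psi_a=\Pi\phi_a,\qquad u_a=\psi_a-\phi_a .$$
Then $\mathsf Pf_a=0$ and $Rf_a=-f_a$. By Lemma 8 and (6),
$$\|f_a\|\le CI(a),\qquad\|f_a\|_-\le C\gamma^{-1/2}I(a).$$
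Also $u_a\in\ker\Pi$, $-Lu_a=(1-\Pi)f_a$ and $\Pi_Ef_a=0$. So Theorem 1 and (16) give
$$\|u_a\|\le CG^{-1}I(a),\qquad\|\Pi f_a\|\le Ce^{-c/h}I(a). \tag{23}$$

Since $R\phi_a=\phi_a$, it follows from (22), (23) and Lemma 8 that
$$[\psi_a,\psi_a]=|a|^2\big(1+O(e^{-c/h})\big). \tag{24}$$
Thus $a\mapsto\psi_a$ is an isomorphism onto the real part of $\operatorname{Ran}\Pi$, and $[\cdot,\cdot]$ is a scalar product there. The operator $-L$ is symmetric for this scalar product. Hence the small eigenvalues are real and semisimple, and they are the min–max values of $[-L\psi_a,\psi_a]/[\psi_a,\psi_a]$.

The projection $\Pi$ commutes with $L$ and is symmetric for $[\cdot,\cdot]$. This gives the exact identity
$$[-L\psi_a,\psi_a]=[-f_a,\psi_a]=\langle f_a,\psi_a\rangle=\langle f_a,u_a\rangle. \tag{25}$$

### 5.3 Localization at the saddles

Let $w^s$ be the function $w_{\sqrt h}$ of Section 4.1 for the saddle $s$. Take the support of $\chi_s$ inside the region where $V=V(s)+V^s$, and put
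$$w_a=\sum_s(d_sa)\chi_sw^s .$$
Then $w_a\in D(L)$ and $-Lw_a=f_a+r_a$, where
$$r_a=-p\cdot\xi_a-\sum_s(d_sa)(p\cdot\nabla_q\chi_s)w^s .$$
On the support of $\nabla\chi_s$ we have $\sigma|q|\ge c\,h^{1/9-1/2}$. So (6), (19) and Lemma 8 give
$$\|r_a\|_-=O(h^\infty)\gamma^{-1/2}I(a),\qquad\|w_a\|+\|r_a\|\le C\sigma^{-1}I(a).$$
Since $r_a$ vanishes near $\mathcal M$, (15) also gives $\|\Theta r_a\|\le Ce^{-c/h}I(a)$.

Now $L(u_a-w_a)=\Pi f_a+r_a$. Apply (11), using these bounds and (23):
$$\|(1-\Theta)(u_a-w_a)\|_+^2=O(h^\infty)\gamma^{-1}I(a)^2 .$$
Here the factor $G^{-1}$ multiplies only exponentially small terms. This is why $\nu$ is allowed to be exponentially small.

Since $\Theta f_a=0$, we conclude that
$$\langle f_a,u_a-w_a\rangle=O(h^\infty)\gamma^{-1}I(a)^2 .$$
The supports of the $\chi_s$ are disjoint, so
$$\langle f_a,w_a\rangle=\sum_s(d_sa)^2e^{-V(s)/h}\big\langle\chi_s^2p_1\theta'(q_1),w^s\big\rangle_{\mathcal H_{U_{\sqrt h}}}+\langle p\cdot\xi_a,w_a\rangle .$$
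By (6), (17), (19) and Lemma 8, dropping the last term and replacing $\chi_s^2$ by $1$ costs $O(e^{-c/h})\gamma^{-1}I(a)^2$. Combining this with (22) and (25), we obtain
$$[-L\psi_a,\psi_a]=\mathcal Q(a)\big(1+O(h^\infty)\big)\qquad\text{uniformly in }a .$$

By (24) and the min–max principle, $\lambda_j$ equals the $j$-th min–max value of $\mathcal Q(a)/|a|^2$, up to a factor $1+O(h^\infty)$. This is the all-orders statement. Exactly one of these values vanishes, because the graph is connected.

Finally, Laplace's method gives $W_m^h=W_m(1+O(h))$, and (5) gives $\mu_s^h=\mu_s(1+O(h\sigma^{-8}))$. One more application of the min–max principle yields $\lambda_j=\lambda_j^{\rm gr}(1+O(h\sigma^{-8}))$. ∎
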